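\documentclass[10pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\LL{{\mathbb L}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cP{{\mathcal P}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}

\begin{document}

\title[Boundary driven exclusion with long jumps]{A short proof of the hydrodynamic limit for the boundary driven exclusion process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the hydrodynamic limit of Bernardin, Gon\c calves and Jim\'enez Oviedo for the symmetric exclusion process with jump rates $c_\gamma|z|^{-1-\gamma}$ and infinitely extended reservoirs of strength $\kappa N^{-\theta}$, $\theta\le 0$. The limit is a regional fractional reaction-diffusion equation if $\theta=0$ and a reaction equation if $\theta<0$. We put the bulk and the reservoirs into one Dirichlet form. The equation, the regularity of its solution and the boundary conditions then follow together from the weak convergence of one deterministic sequence in $L^2$. No entropy estimate, convergence theorem for semigroups or Hardy inequality is used. The argument applies unchanged to every $\gamma\in(0,2)$ and to all reservoir densities in $[0,1]$.
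\end{abstract}

\maketitle

\section{Introduction}

When the steps of a random walk have heavy tails, mass spreads faster than diffusively and the heat equation gives way to a fractional one. On a bounded domain the fractional Laplacian has several inequivalent versions, and a particle system coupled to reservoirs is one way to select among them. The basic example is the symmetric exclusion process with jump rates proportional to $|z|^{-1-\gamma}$. Without boundaries, its hydrodynamic limit is due to Jara \cite{J}. With infinitely extended reservoirs, its stationary state was studied in \cite{BJ}, and its hydrodynamics for $\gamma>2$ in \cite{BGJO}.

Bernardin, Gon\c calves and Jim\'enez Oviedo \cite{BGJ} treated $\gamma\in(1,2)$, with reservoirs of densities $\alpha,\beta$ and strength $\kappa N^{-\theta}$, $\theta\le0$. Their main theorem says that for $\theta=0$ the density of particles converges to the unique weak solution of
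\[
\partial_t\rho=(\LL-\kappa V_1)\rho+\kappa V_0
\]
with Dirichlet boundary conditions, and that for $\theta<0$ the term $\LL\rho$ drops out. Here $\LL$ is the regional fractional Laplacian on $(0,1)$, and $V_0,V_1$ are singular potentials. Their proof follows the entropy method. After proving tightness and identifying the equation, they show that limit points have Sobolev regularity and satisfy a weighted bound at the boundary. This takes two variational arguments, based on the entropy inequality, the Feynman--Kac formula and estimates on Dirichlet forms with respect to a non-invariant product measure. Their uniqueness proof uses boundary traces and the fractional Hardy inequality. The same method was extended to $\theta>0$ and to $\gamma\le1$ in \cite{BCGS}.

Our purpose is to give a simpler proof of this theorem. We view a configuration as a step function on the whole line, equal to $\alpha$ on the left of $(0,1)$ and to $\beta$ on the right, and we view the couplings to the reservoirs as ordinary bonds. The mean configuration $m^N$ is then the gradient flow of a single quadratic form $\|D_Nm^N\|^2_{L^2(\RR^2)}$, where $D_N$ is a weighted difference operator. A one-line computation bounds $D_Nm^N$ in $L^2$ of space and time, and we pass to the weak limit. Square integrability of this limit is exactly the pair of energy conditions required in \cite{BGJ}. Pairing it with the differences of a test function gives the equation. The cases $\theta=0$ and $\theta<0$ differ only in the value of $\lim_N N^\theta$. The only probabilistic estimate needed is a variance bound.

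The tools are known, and the contribution is the way they are combined for this model. The variance bound is the argument of Nagy \cite{N} and Faggionato \cite{F1,F2}, who used it to reduce hydrodynamics of symmetric exclusion to the convergence of a random walk semigroup. The closest work with reservoirs that we know of is that of Dello Schiavo, Portinale and Sau \cite{DPS}, on nearest-neighbour systems. It rests on two further theorems, the convergence of the random walks and that of the harmonic profiles. For long jumps, semigroup convergence can be obtained from Mosco convergence of forms \cite{CKK}; see \cite{AZ} for a use of Mosco convergence in a particle system. To follow that route here, one would prove both convergence theorems and then check that the resulting function is a weak solution in the sense of \cite{BGJ}. We need neither theorem, and we never construct a limiting semigroup or a stationary profile. Imposing Dirichlet data on the whole complement of a domain is standard for nonlocal equations \cite{FKV}, and pairing weakly and strongly convergent discrete gradients is standard in numerical analysis. For uniqueness we test with a time integral of the solution, as is done in \cite[Section 6]{BGJ}, but we justify this by a classical density lemma (see \cite{FSV}), whose short proof is included.

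The proof does not use $\gamma>1$, so we write it for $\gamma\in(0,2)$. This includes the point $\gamma=1$, $\theta=0$, where uniqueness is left open in the arXiv version of \cite{BCGS}. We do not discuss $\theta>0$, nor the separate results of \cite{BGJ} on the limits $\kappa\to0$ and $\kappa\to\infty$ of the equation.

Section \ref{sec:results} describes the model and the equations, and states the hydrodynamic limit as Theorem \ref{thm:main}. The theorem is proved in Section \ref{sec:proof}, and uniqueness of weak solutions in Section \ref{sec:unique}. The appendix, which is not needed for the theorem, shows that the convergence is uniform in time.

\section{Statement of results}\label{sec:results}

\subsection{The model}
Throughout, $\gamma\in(0,2)$, $\alpha,\beta\in[0,1]$, $\kappa>0$, $\theta\le0$ and $T>0$ are fixed. The symbol $\lesssim$ means inequality up to a constant that depends only on these parameters. For $N\ge2$ set $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. Let $p(0)=0$ and $p(z)=c_\gamma|z|^{-1-\gamma}$ for $z\ne0$, with $c_\gamma$ chosen so that $\sum_{z\in\ZZ}p(z)=1$. The generator is
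\begin{equation}\label{eq:generator}
\begin{split}
(L_NF)(\eta)={}&\frac12\sum_{x,y\in\Lambda_N}p(x-y)\,[F(\sigma^{x,y}\eta)-F(\eta)]\\
&+\frac{\kappa}{N^\theta}\sum_{x\in\Lambda_N,\;y\notin\Lambda_N}p(x-y)\,\big[\eta_x(1-\eta_y)+(1-\eta_x)\eta_y\big]\,[F(\sigma^x\eta)-F(\eta)],
\end{split}
\end{equation}
with the convention that $\eta_y=\alpha$ for $y\le0$ and $\eta_y=\beta$ for $y\ge N$. The map $\sigma^{x,y}$ exchanges $\eta_x$ and $\eta_y$, and $\sigma^x$ replaces $\eta_x$ by $1-\eta_x$. Let $\eta^N_t$ be the process with generator $\Theta(N)L_N$, where $\Theta(N)=N^{\gamma+\theta}$. We write $\PP_\mu$ and $\EE_\mu$ when it starts from a measure $\mu$, and $\PP_\xi$ and $\EE_\xi$ when it starts from a configuration $\xi$.

\subsection{Hydrodynamic equations}
Let $I=(0,1)$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(I)$. The regional fractional Laplacian of $G\in C_c^\infty(I)$ is
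\[
\LL G=\lim_{\ve\to0}\LL^\ve G,\qquad (\LL^\ve G)(u)=c_\gamma\int_I\mathbf 1_{|u-v|\ge\ve}\,\frac{G(v)-G(u)}{|u-v|^{1+\gamma}}\,dv .
\]
The limit is uniform on $I$. Indeed, for small $\ve$ either $G$ vanishes on $(u-\ve,u+\ve)$ or this interval lies in $I$. In the second case the linear term of Taylor's formula cancels by symmetry, leaving an error $O(\ve^{2-\gamma})$.

The Sobolev space $\mathcal H^{\gamma/2}$ is the space of $f\in L^2(I)$ with finite squared norm $\|f\|^2+\|f\|^2_{\gamma/2}$, where
\[
\|f\|_{\gamma/2}^2=\frac{c_\gamma}2\iint_{I^2}\frac{(f(u)-f(v))^2}{|u-v|^{1+\gamma}}\,du\,dv .
\]
The test functions $G\in C_c^{1,\infty}([0,T]\times I)$ are $C^1$ on $[0,T]\times I$, smooth in space, and zero for $u$ outside a compact subset of $I$. We write $G_t=G(t,\cdot)$. Finally, set
\[
r^-(u)=\frac{c_\gamma}{\gamma u^{\gamma}},\qquad r^+(u)=\frac{c_\gamma}{\gamma(1-u)^{\gamma}},\qquad V_1=r^-+r^+,\qquad V_0=\alpha r^-+\beta r^+,
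\]
and $a=\lim_{N\to\infty}N^\theta$. Thus $a=1$ if $\theta=0$, and $a=0$ if $\theta<0$.

\begin{definition}\label{def:weak}
Given a measurable $g:[0,1]\to[0,1]$, a measurable function $\rho:[0,T]\times[0,1]\to[0,1]$ is a weak solution of
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho_t=(a\LL-\kappa V_1)\rho_t+\kappa V_0\quad\text{in } I,\\
\rho_t(0)=\alpha,\quad\rho_t(1)=\beta,\qquad \rho_0=g,
\end{cases}
\end{equation}
if the following conditions hold.
\begin{enumerate}[i)]
\item In the case $a=1$, $\rho\in L^2(0,T;\mathcal H^{\gamma/2})$.
\item $\displaystyle\int_0^T\!\!\int_0^1\Big\{\frac{(\alpha-\rho_t(u))^2}{u^\gamma}+\frac{(\beta-\rho_t(u))^2}{(1-u)^\gamma}\Big\}\,du\,dt<\infty$.
\item For every $t\in[0,T]$ and $G\in C_c^{1,\infty}([0,T]\times I)$,
\[
\langle\rho_t,G_t\rangle-\langle g,G_0\rangle=\int_0^t\big\{\langle\rho_s,(\partial_s+a\LL-\kappa V_1)G_s\rangle+\kappa\langle V_0,G_s\rangle\big\}\,ds .
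\]
\end{enumerate}
\end{definition}

This is Definition 2.3 of \cite{BGJ} when $a=1$, and Definition 2.6 there when $a=0$.\footnote{Numbering refers to the arXiv version of March 2018. We correct two misprints in it. The factor $\hat\kappa$ is missing from the weak form of the reaction equation, and the display in Theorem 2.12 has $tN^\gamma$ in place of the announced time $t\Theta(N)$.} The boundary conditions are understood in the sense of ii).

\begin{lem}\label{lem:unique}
If $\rho$ and $\rho'$ are weak solutions of \eqref{eq:pde} with the same $g$, then $\rho_t=\rho'_t$ almost everywhere, for every $t\in[0,T]$.
\end{lem}

The proof is given in Section \ref{sec:unique}.

\subsection{Statement of results}
Probability measures $\mu_N$ on $\Omega_N$ are \emph{associated to $g$} if, for each $G\in C([0,1])$, the sum $N^{-1}\sum_{x\in\Lambda_N}G(x/N)\eta_x$ converges to $\langle g,G\rangle$ in $\mu_N$-probability. For $\gamma\in(1,2)$ and $0<\alpha\le\beta<1$, the next statement is \cite[Theorem 2.12]{BGJ}.

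\begin{thm}[Hydrodynamic limit]\label{thm:main}
Suppose that $\{\mu_N\}$ is associated to a measurable function $g:[0,1]\to[0,1]$. Then \eqref{eq:pde} has a unique weak solution $\rho$, and for all $t\in[0,T]$, $G\in C([0,1])$ and $\delta>0$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\PP_{\mu_N}\bigg(\Big|\frac1N\sum_{x\in\Lambda_N}G(\tfrac xN)\,(\eta^N_t)_x-\int_0^1G(u)\rho_t(u)\,du\Big|>\delta\bigg)=0 .
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{thm:main}: Hydrodynamic limit}\label{sec:proof}

We first write the equation and the dynamics in the same form (Subsection \ref{sub:forms}). We then show that the process stays close to its mean (Subsection \ref{sub:var}), bound the energy of the mean (Subsection \ref{sub:energy}), and pass to the limit (Subsection \ref{sub:limit}).

\subsection{Dirichlet forms for the hydrodynamic equations}\label{sub:forms}

A \emph{profile} is a measurable function $I\to[0,1]$, extended by $\alpha$ on $(-\infty,0]$ and by $\beta$ on $[1,\infty)$. Test functions are extended by zero outside $I$. For $b\ge0$ and $u,v\in\RR$ let
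\[
q_b(u,v)=\begin{cases}b&\text{if both of $u,v$ lie in $I$,}\\ \kappa&\text{if exactly one does,}\\0&\text{if neither does.}\end{cases}
\]

\subsubsection{The continuous form}
For functions on $\RR$ define
\[
K(u,v)=\frac{c_\gamma\,q_a(u,v)}{2|u-v|^{1+\gamma}},\qquad Df(u,v)=\sqrt{K(u,v)}\,\big(f(u)-f(v)\big),\qquad\cE(f,\tilde f)=\iint_{\RR^2}Df\,D\tilde f,
\]
and $\cE(f)=\cE(f,f)$. For $u\in I$, the integrals of $c_\gamma|u-v|^{-1-\gamma}$ over $v\le0$ and over $v\ge1$ are $r^-(u)$ and $r^+(u)$. Hence every profile $\rho$ satisfies
\begin{equation}\label{eq:split}
\cE(\rho)=a\|\rho\|_{\gamma/2}^2+\kappa\int_I\big\{r^-(\rho-\alpha)^2+r^+(\rho-\beta)^2\big\}\,du,
\end{equation}
where the first term is absent if $a=0$.

Let $\cE(\rho)<\infty$ and $G\in C_c^\infty(I)$, so that $D\rho\,DG$ is integrable. The pairs $(u,v)$ with exactly one point in $I$ contribute $\kappa\langle V_1\rho-V_0,G\rangle$ to $\cE(\rho,G)$. By symmetry, the pairs in $I^2$ with $|u-v|\ge\ve$ contribute $-a\langle\rho,\LL^\ve G\rangle$. Letting $\ve\to0$ gives
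\[
-\cE(\rho,G)=\langle\rho,(a\LL-\kappa V_1)G\rangle+\kappa\langle V_0,G\rangle .
\]
Together with \eqref{eq:split}, this shows that a measurable family of profiles is a weak solution if and only if
\begin{equation}\label{eq:W1}
\int_0^T\cE(\rho_t)\,dt<\infty
\end{equation}
and, for all $t\in[0,T]$ and all test functions $G$,
\begin{equation}\label{eq:W2}
\langle\rho_t,G_t\rangle-\langle g,G_0\rangle=\int_0^t\big\{\langle\rho_s,\partial_sG_s\rangle-\cE(\rho_s,G_s)\big\}\,ds .
\end{equation}

\subsubsection{The discrete form}
Put $n=N-1$ and $I_x=(\frac{x-1}n,\frac xn)$ for $x\in\ZZ$. We identify $f:\ZZ\to\RR$ with the step function equal to $f_x$ on $I_x$. The cells with $x\in\Lambda_N$ tile $I$, so configurations become profiles. Elements of $\RR^{\Lambda_N}$ used as test functions are extended by zero. For a function $F$ on $\RR$ we set $F^N_x=F(x/N)$. Define
\[
\omega_{xy}=N^\gamma q_{N^\theta}(\tfrac xN,\tfrac yN)\,p(x-y),\qquad K_N=\tfrac n2\,\omega_{xy}\ \text{ on } I_x\times I_y ,
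\]
and define $D_N,\cE_N$ from $K_N$ as $D,\cE$ were defined from $K$. For bounded functions on $\ZZ$,
\[
\cE_N(f,\tilde f)=\frac1{2n}\sum_{x,y\in\ZZ}\omega_{xy}(f_x-f_y)(\tilde f_x-\tilde f_y),
\]
and the sum converges absolutely.

By \eqref{eq:generator}, $\Theta(N)L_N\eta_x=\sum_{y\in\ZZ}\omega_{xy}(\eta_y-\eta_x)$ for $x\in\Lambda_N$. Since $\omega$ is symmetric,
\begin{equation}\label{eq:drift}
\Theta(N)L_N\langle\eta,f\rangle=-\cE_N(\eta,f),\qquad f\in\RR^{\Lambda_N}.
\end{equation}
Start the process from a deterministic configuration $\xi^N$, and let $m^N_t=\EE_{\xi^N}[\eta^N_t]$. This is a profile, and \eqref{eq:drift} gives
\begin{equation}\label{eq:mean}
\langle\partial_tm^N_t,f\rangle=-\cE_N(m^N_t,f),\qquad f\in\RR^{\Lambda_N}.
\end{equation}

\begin{lem}\label{lem:kernel}
\leavevmode
\begin{enumerate}[i)]
\item $K_N\to K$ almost everywhere, and $K_N(u,v)\lesssim|u-v|^{-1-\gamma}$.
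\item Suppose that $|F(u)-F(v)|\le B\min(|u-v|,1)$ for all $u,v\in\RR$. Then $\cE_N(F^N)\lesssim B^2$, and $D_NF^N\to DF$ in $L^2(\RR^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(u,v)\in I_x\times I_y$ and $\ell=|x-y|/N$. If $x=y$, then $K_N(u,v)=0$. Otherwise
\[
K_N(u,v)=\frac nN\,\frac{c_\gamma\,q_{N^\theta}(u,v)}{2\ell^{1+\gamma}},\qquad|u-v|\le\frac{|x-y|+1}n\le4\ell .
\]
As $N\to\infty$ with $u\ne v$ fixed, we have $x/N\to u$, $y/N\to v$ and $1\ge N^\theta\to a$. This proves i), and also that $D_NF^N\to DF$ almost everywhere.

Since $0<\gamma<2$, the function $\psi(z)=\min(z^{-\gamma/2},z^{-1-\gamma})$ is decreasing and integrable on $(0,\infty)$, and it dominates $\min(z^2,1)z^{-1-\gamma}$. Therefore
\[
\big(D_NF^N(u,v)\big)^2\lesssim B^2\,q_1(u,v)\,\psi\big(|u-v|/4\big).
\]
The right side is integrable on $\RR^2$, because $q_1$ vanishes unless $u\in I$ or $v\in I$. Dominated convergence gives ii).
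\end{proof}

\subsection{Variance estimate}\label{sub:var}
The next lemma is the computation of \cite{N,F1,F2}, with the reservoirs counted as bonds. It uses Dynkin's formula \cite[Appendix 1, Lemma 5.1]{KL}: if $X$ is a finite Markov chain with generator $L$ and $F_s(\cdot)$ is smooth in $s$, then
\[
M_t=F_t(X_t)-F_0(X_0)-\int_0^t(\partial_s+L)F_s(X_s)\,ds
\]
is a martingale, and $\EE M_t^2=\EE\int_0^t(LF_s^2-2F_sLF_s)(X_s)\,ds$. The last integrand is the sum, over all transitions, of the rate times the squared jump of $F_s$.

\begin{lem}\label{lem:var}
For all $t\ge0$ and $f\in\RR^{\Lambda_N}$ we have $\EE_{\xi^N}\big[\langle\eta^N_t-m^N_t,f\rangle^2\big]\le\|f\|^2/(2n)$.
\end{lem}

\begin{proof}
Let $A_N$ be the symmetric operator on $\RR^{\Lambda_N}$ with $\langle\tilde f,A_Nf\rangle=\cE_N(\tilde f,f)$. The difference $\zeta_s=\eta^N_s-m^N_s$ vanishes outside $\Lambda_N$, and $\zeta_0=0$. By \eqref{eq:drift}, \eqref{eq:mean} and Dynkin's formula, any smooth path $f_s\in\RR^{\Lambda_N}$ satisfies
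\begin{equation}\label{eq:dynkin}
\langle\zeta_t,f_t\rangle=\int_0^t\langle\zeta_s,(\partial_s-A_N)f_s\rangle\,ds+M_t,\qquad\EE_{\xi^N}M_t^2\le\frac1n\int_0^t\cE_N(f_s)\,ds .
\end{equation}
The inequality holds because the transition attached to a bond $\{x,y\}$, whether an exchange or a flip, has rate at most $\omega_{xy}$ and changes $\langle\eta,f\rangle$ by at most $|f_x-f_y|/n$.

Take $f_s=e^{-(t-s)A_N}f$. The first integral in \eqref{eq:dynkin} vanishes. Moreover $\cE_N(f_s)=\frac12\frac d{ds}\|f_s\|^2$, so the second integral is at most $\|f\|^2/2$.
\end{proof}

\subsection{Energy estimate}\label{sub:energy}

\begin{lem}\label{lem:energy}
We have $\int_0^T\cE_N(m^N_t)\,dt\lesssim1$.
\end{lem}

\begin{proof}
Let $h$ be the profile equal to $\alpha+(\beta-\alpha)u$ on $I$. Since $m^N_t-h^N$ vanishes outside $\Lambda_N$, we may take it as $f$ in \eqref{eq:mean}. This gives
\[
\frac d{dt}\|m^N_t-h^N\|^2=-2\cE_N(m^N_t)+2\cE_N(m^N_t,h^N)\le-\cE_N(m^N_t)+\cE_N(h^N).
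\]
Hence $\int_0^T\cE_N(m^N_t)\,dt\le1+T\cE_N(h^N)$, which is bounded by Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Characterization of limit points}\label{sub:limit}
Let $\cP$ be the set of profiles with the weak topology of $L^2(I)$. It is compact and metrizable, and its topology is generated by countably many of the maps $\rho\mapsto\langle\rho,G\rangle$ with $G\in C_c^\infty(I)$.

\begin{prop}\label{prop:limit}
If $\xi^N\to g$ in $\cP$, then \eqref{eq:pde} has a weak solution $\rho$, and $m^N\to\rho$ in $C([0,T],\cP)$.
\end{prop}

\begin{proof}
Let $G\in C_c^\infty(I)$. By \eqref{eq:mean}, the Cauchy--Schwarz inequality and Lemmas \ref{lem:kernel} and \ref{lem:energy},
\[
|\langle m^N_t-m^N_s,G\rangle|\le\|G-G^N\|+C(G)\,|t-s|^{1/2}.
\]
Each $m^N$ is continuous and $\|G-G^N\|\to0$, so $\{m^N\}$ is equicontinuous. By the Arzel\`a--Ascoli theorem it is relatively compact in $C([0,T],\cP)$. In view of Lemma \ref{lem:unique}, it remains to show that the limit $\rho$ of any convergent subsequence satisfies \eqref{eq:W1} and \eqref{eq:W2}. We work along that subsequence, and represent $\rho$ by the jointly measurable function $\limsup_{j\to\infty}j\int_u^{u+1/j}\rho_t(v)\,dv$.

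We claim that
\begin{equation}\label{eq:weakgrad}
D_Nm^N\to D\rho\quad\text{weakly in }L^2([0,T]\times\RR^2).
\end{equation}
The sequence is bounded in this space by Lemma \ref{lem:energy}. Let $H$ be continuous with compact support in $[0,T]\times\{u\ne v\}$. Then $H\sqrt{K_N}\to H\sqrt K$ in $L^1$, by Lemma \ref{lem:kernel} i). The functions $m^N_t(u)-m^N_t(v)$ are bounded by $1$ and converge weakly-$*$ in $L^\infty$ to $\rho_t(u)-\rho_t(v)$. Hence $\int H\,D_Nm^N\to\int H\,D\rho$. So every weak limit point of $D_Nm^N$ equals $D\rho$, which proves the claim. In particular $D\rho$ is square integrable, and this is \eqref{eq:W1}.

Now let $G\in C_c^{1,\infty}([0,T]\times I)$. By \eqref{eq:mean} and the product rule,
\[
\langle m^N_t,G^N_t\rangle-\langle\xi^N,G^N_0\rangle=\int_0^t\langle m^N_s,(\partial_sG_s)^N\rangle\,ds-\int_0^t\!\!\iint_{\RR^2}D_Nm^N_s\,D_NG^N_s\,du\,dv\,ds .
\]
The functions $G^N$ and $(\partial_sG)^N$ converge uniformly to $G$ and $\partial_sG$, so the first three terms converge. Lemma \ref{lem:kernel} ii) applies to each $G_s$ with the same $B$, so $D_NG^N\to DG$ strongly in $L^2([0,T]\times\RR^2)$. By \eqref{eq:weakgrad}, the last integral therefore tends to $\int_0^t\cE(\rho_s,G_s)\,ds$. We obtain \eqref{eq:W2}.
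\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $G\in C([0,1])$ we have, uniformly in $\eta\in\Omega_N$,
\begin{equation}\label{eq:riemann}
\frac1N\sum_{x\in\Lambda_N}G(\tfrac xN)\eta_x=\langle\eta,G^N\rangle+o(1)=\langle\eta,G\rangle+o(1).
\end{equation}
Suppose first that $\mu_N$ is the Dirac mass at $\xi^N$, where $\xi^N\to g$ in $\cP$. Proposition \ref{prop:limit} gives $\langle m^N_t,G^N\rangle\to\langle\rho_t,G\rangle$. Lemma \ref{lem:var} gives $\langle\eta^N_t-m^N_t,G^N\rangle\to0$ in probability. So \eqref{eq:main} holds in this case.

In general, \eqref{eq:riemann} shows that the $\mu_N$, viewed as laws on the compact metric space $\cP$, converge weakly to the Dirac mass at $g$. By Skorokhod's representation theorem, there are random configurations $\xi^N$ with laws $\mu_N$, on one probability space, such that $\xi^N\to g$ almost surely. The first case applies to almost every such sequence, and by Lemma \ref{lem:unique} it always produces the same $\rho$. If $E_N$ is the event in \eqref{eq:main}, then $\PP_{\xi^N}(E_N)\to0$ almost surely. The expectation of this bounded random variable is $\PP_{\mu_N}(E_N)$, which therefore tends to zero.
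\end{proof}

\section{Uniqueness of weak solutions}\label{sec:unique}

From Section \ref{sec:proof} we use only the form $\cE$ and the formulation \eqref{eq:W1}--\eqref{eq:W2}. We begin with the density lemma.

\begin{lem}\label{lem:dense}
Let $f\in L^2(\RR)$ vanish outside $I$ and satisfy $\cE(f)<\infty$. Then there are $G_j\in C_c^\infty(I)$ with $\|G_j-f\|^2+\cE(G_j-f)\to0$.
\end{lem}

\begin{proof}
If $a=0$, the squared norm in question is $\int_I(1+\kappa V_1)f^2$. The weight is locally bounded in $I$, so it suffices to restrict $f$ to a large compact subinterval and mollify.

Let $a=1$. For functions vanishing outside $I$, pairs of points that are both outside $I$ contribute nothing to the double integral below. On all other pairs $q_1$ equals $1$ or $\kappa>0$. So $\cE(f)$ is bounded above and below by constant multiples of
\[
\iint_{\RR^2}\frac{(f(u+z)-f(u))^2}{|z|^{1+\gamma}}\,du\,dz=C(\gamma)\int_\RR|k|^\gamma|\hat f(k)|^2\,dk ,
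\]
where the equality follows from Plancherel's identity in $u$ and scaling in $z$. It is thus enough to approximate $\hat f$ in $Y=L^2(\RR,(1+|k|^\gamma)dk)$.

Move the origin to the midpoint of $I$. For $\frac12<\lambda<1$, the function $f_\lambda(u)=f(u/\lambda)$ has compact support in $I$, and $\hat f_\lambda(k)=\lambda\hat f(\lambda k)$. These dilations are uniformly bounded on $Y$, and as $\lambda\uparrow1$ they converge to the identity on the dense subspace $C_c(\RR)$. Hence $\hat f_\lambda\to\hat f$ in $Y$. Finally, mollifying $f_\lambda$ at a small scale gives a function in $C_c^\infty(I)$. This multiplies $\hat f_\lambda$ by a factor of modulus at most $1$ that tends pointwise to $1$, and dominated convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Let $\vf_t=\rho_t-\rho'_t$ and $\Phi_t=\int_0^t\vf_s\,ds$. These functions are bounded and vanish outside $I$. By \eqref{eq:W1}, $\cE(\Phi_t)\le t\int_0^t\cE(\vf_s)\,ds<\infty$. Subtracting the two identities \eqref{eq:W2} and using Fubini's theorem, we get
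\begin{equation}\label{eq:diff}
\langle\vf_t,G\rangle=-\cE(\Phi_t,G),\qquad t\in[0,T],\quad G\in C_c^\infty(I).
\end{equation}
By Lemma \ref{lem:dense} we may take $G=\Phi_t$, which gives $\langle\vf_t,\Phi_t\rangle\le0$. Hence $\|\Phi_t\|^2=2\int_0^t\langle\vf_s,\Phi_s\rangle\,ds\le0$ for every $t$. So $\Phi_t=0$, and \eqref{eq:diff} yields $\vf_t=0$.
\end{proof}

\appendix
\section{Uniformity in time}

The proof in \cite{BGJ} also gives convergence of whole trajectories. We recover this by showing that $\sup_{t\le T}$ can be inserted inside the probability in \eqref{eq:main}. As before, we may take deterministic initial configurations. By \eqref{eq:riemann} and approximation in $L^1(I)$, we may assume $G\in C_c^\infty(I)$. For $x\in\Lambda_N$,
\[
(A_NG^N)_x=N^{\gamma+\theta}\sum_{z\ge1}p(z)\big(2G^N_x-G^N_{x+z}-G^N_{x-z}\big)+(\kappa-N^\theta)\,G^N_x\,N^\gamma\sum_{y\notin\Lambda_N}p(x-y).
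\]
Both terms are bounded uniformly in $x$ and $N$. In the first, the second difference is at most $C(G)\min(z^2/N^2,1)$ in absolute value. In the second, $G^N_x=0$ unless $x$ is at distance of order $N$ from $\ZZ\setminus\Lambda_N$. Now use \eqref{eq:dynkin} with $f_s=G^N$. Doob's inequality and Lemmas \ref{lem:kernel} and \ref{lem:var} give
\[
\EE_{\xi^N}\Big[\sup_{t\le T}|\langle\eta^N_t-m^N_t,G^N\rangle|\Big]\le\frac{T\|A_NG^N\|}{\sqrt{2n}}+2\sqrt{\frac{T\cE_N(G^N)}n}\longrightarrow0 .
\]
Since the convergence in Proposition \ref{prop:limit} is uniform in time, the assertion follows.

\end{document}
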